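\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dem}{\mathcal D}
\newcommand{\Alg}{\textsc{Alg-Explore}}

\begin{document}
\title{Polynomial-Time Price Adjustment in Unknown Markets\\ without Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exchange markets that can be accessed only by posting prices and observing aggregate demand. Polynomial-time algorithms for such \emph{unknown markets} with many goods have relied on gross substitutes or a similar global property of demand. We show that no such property is needed when there are few kinds of agents. For $m$ goods and $n$ agents with normal demands, we compute an $\eps$-approximate equilibrium with $(m/\eps)^{O(n)}$ queries and operations. The algorithm knows nothing about the agents, not even their number. Demand may be discontinuous, ties may be broken arbitrarily, and the bound involves no elasticity or price-range parameter. The result covers all additively separable concave utilities and all homothetic utilities, including Leontief and CES. For homothetic agents, $n$ can be replaced by the rank of the endowment matrix. If aggregate demand is smooth, a deterministic version handles arbitrary concave utilities.

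The exponent is optimal up to a constant factor. We also give markets with two agents and three goods that require $\eps^{-\Omega(1)}$ aggregate queries, although a single query to one agent determines an exact equilibrium.
\end{abstract}

\section{Introduction}

In an exchange market, agents sell their endowments of divisible goods and use the income to buy the bundles they like best. Prices are in equilibrium if these purchases match the supply~\cite{AD}. Much of the appeal of this concept lies in the belief that such prices can be found by trial and error, by someone who sees how much is demanded in total and never learns who demands it or why.

Bei, Garg and Hoefer~\cite{BGH} call this the \emph{unknown market} setting and ask whether it admits efficient algorithms. They give a simple one for markets with the weak gross substitutes (WGS) property. For unrestricted markets the answer is negative. With as many agents as goods, aggregate demand is essentially an arbitrary function~\cite{Debreu,Mantel}, and every price adjustment process needs exponentially many rounds~\cite{HPV,PY}.

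When the market is known, there is a second route to tractability that permits arbitrary complementarities: a bounded number of agents~\cite{DK,EW,GTV}. It matters in applications, where models often have many goods and few types of households. The algorithms follow an idea of Negishi~\cite{Negishi}. They guess one number per agent, such as a utility level or a welfare weight, and solve a convex program built from the individual utilities. None of this is available in an unknown market, where we can neither observe an agent nor choose its income. Nor does a small number of agents make aggregate demand well behaved. Two agents can produce several isolated equilibria, and with three agents t\^atonnement can cycle forever~\cite{Scarf60}. Can aggregate demand alone lead to equilibrium in polynomial time in such markets?

In this paper we show that it can. Negishi's numbers appear in our analysis, but the algorithm never guesses or computes them.

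\subsection{Model and Notation}

\paragraph{Markets}
There are $m\ge2$ goods and $n$ agents. Agent $i$ has a nonzero endowment $w_i\in\R^m_{\ge0}$, and $\sum_iw_i=\one$. Its utility $u_i$ is continuous, quasi-concave and non-decreasing, and $u_i(x+c\one)>u_i(x)$ for $c>0$. For prices $p>0$ and a budget $b\ge0$, let $\Dem_i(p,b)$ be the set of optimal affordable bundles. Each of them costs exactly $b$. We write $\Delta=\{p>0\mid\sum_jp_j=1\}$, and $\|\cdot\|$ is the Euclidean norm.

\paragraph{Oracles}
A query is a price vector $p>0$. The answer is the excess demand $z(p)=\sum_ix_i(p)-\one$, where $x_i(p)\in\Dem_i(p,p\cdot w_i)$ is selected by an arbitrary measurable tie-breaking rule. Thus $z(p)\ge-\one$ and $p\cdot z(p)=0$. Running time counts queries, arithmetic operations on real numbers, and draws of uniform random numbers.

\paragraph{Approximate Market Equilibrium}
Throughout, $0<\eps\le1/2$.

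\begin{definition}
Prices $p\in\Delta$ are a \emph{strong $\eps$-equilibrium} if $z(p)\le\eps\one$. They are a \emph{weak $\eps$-equilibrium} if there are $q^1,\dots,q^T$ with $|q^t_j-p_j|\le\eps p_j$ for all $t,j$ and $\frac1T\sum_tz(q^t)\le\eps\one$.
\end{definition}

The strong notion is the $(1+\eps)$-approximate equilibrium of~\cite{BGH}. Under arbitrary tie-breaking it may not exist, even for one linear agent. The weak notion has the usual meaning. Give agent $i$ the average of the bundles $x_i(q^t)$. Then at most $1+\eps$ units of each good are used, and each bundle costs at most $\frac{1+\eps}{1-\eps}\,p\cdot w_i$ at prices $p$. By quasi-concavity, it is at least as good as every bundle of cost $\frac{1-\eps}{1+\eps}\,p\cdot w_i$.

\paragraph{Utility Functions}
Our main theorem restricts only how demand responds to income.

\begin{definition}
Agent $i$ has \emph{income effects bounded by $\ell\ge1$} if for all $p>0$, $b,b'\ge0$ and $x\in\Dem_i(p,b)$ there is $x'\in\Dem_i(p,b')$ with $\sum_jp_j|x_j-x'_j|\le\ell\,|b-b'|$.
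\end{definition}

Demand is \emph{normal} if $x'$ can be chosen with $x'\ge x$ when $b'\ge b$, and with $x'\le x$ when $b'\le b$. This gives $\ell=1$. Demand is normal for \emph{homothetic} agents, whose utility is homogeneous of degree one. Examples are linear, Cobb-Douglas, Leontief, CES and nested CES utilities. It is also normal for additively separable concave utilities, because for a given Lagrange multiplier each good is chosen separately from an interval that moves up as the multiplier falls.

\begin{definition}
The \emph{rank} $k$ of a market is the number of distinct pairs $(u_i,w_i)$ among the non-homothetic agents, plus the dimension of the span of the endowments of the homothetic agents. Clearly $1\le k\le n$.
\end{definition}

\subsection{Results and Contribution}

Our main result, Theorem~\ref{thm:main}, is a randomized algorithm that finds a weak $\eps$-equilibrium of every unknown market with normal demands in time $(m/\eps)^{O(k)}$. For income effects bounded by $\ell$ the exponent is $O(\ell k)$. The algorithm does not know $k$ or $n$, and it needs no assumption on continuity or on the existence of an exact equilibrium. It applies to separable piecewise linear, Leontief and CES markets, all of which are PPAD-hard in general~\cite{CDDT,CSVY,CPY}. Rank $k$ allows, for instance, arbitrarily many different homothetic consumers who earn their income from $k$ factors. If demand is Lipschitz, we obtain a strong equilibrium. For smooth aggregate demand, Theorem~\ref{thm:smooth} gives a deterministic algorithm for arbitrary concave utilities. To our knowledge, these are the first polynomial bounds for unknown markets with many goods that assume no substitutability, monotonicity or revealed preference property of aggregate demand.

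The algorithm, presented in Section~\ref{sec:smooth}, deforms a trivial market into the given one and explores the equilibria along the way. In general this set can be exponentially long. But two such equilibria at which every agent is about equally well off must have about the same prices. The set therefore has few well-separated points, however many goods there are, and a search that never returns to the same place ends quickly.

The search uses derivatives, so in Section~\ref{sec:normal} we smooth the demand by perturbing prices. This creates the main difficulty. The smoothed market has infinitely many perturbed copies of each agent, with different utility levels, and the search works at a scale far below that of the perturbation. We prove that one number per agent still suffices. Roughly, the copies can disagree only in directions in which substitution is strong, and there substitution outweighs the disagreement.

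Section~\ref{sec:lower} contains two lower bounds. The first combines known constructions to show that $\eps^{-\Omega(k)}$ queries are necessary. Hence the query complexity for fixed rank $k\ge3$ is $\eps^{-\Theta(k)}$ in its dependence on $\eps$. The second uses a new construction with only two agents and three goods, in which aggregation hides information that a single individual query would reveal. It rules out the $\log(1/\eps)$ running time of~\cite{BGH} for general two-agent markets.

Our exponents have large constants, which we have not tried to reduce. We leave open the case of non-smooth demand with unbounded income effects.

\subsection{Related Work}

For WGS markets, aggregate demand queries suffice for the ellipsoid method~\cite{CPV}, for t\^atonnement~\cite{CMV,CF}, and for the ascending-price algorithm of~\cite{BGH}. They also suffice for quasi-linear markets~\cite{PW} and, more generally, for variational inequalities with the Minty property~\cite{AFSZ}. Our markets need not have any of these properties.

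The closest results are those for a fixed number of agents. Devanur and Kannan~\cite{DK} compute exact equilibria for separable piecewise linear utilities. Echenique and Wierman~\cite{EW} approximate equilibria for general well-behaved utilities. Garg, Tao and V\'egh~\cite{GTV} treat constrained piecewise linear utilities. All three use the individual utility functions. We take from them and from~\cite{Negishi} the idea of describing equilibria by one number per agent.

Path following goes back to Scarf, Eaves and Smale~\cite{Scarf73,Eaves,Smale}. These methods converge in great generality, but without a polynomial bound. Attias et al.~\cite{ADDYZ} give a smoothed analysis of a homotopy method for general fixed point problems. Saari and Simon~\cite{SS} show that universally convergent processes of the classical kind need most of the Jacobian of demand, which our algorithm also estimates. We keep prices positive with an auxiliary Cobb-Douglas buyer, as in~\cite{CMV}. Random smoothing is standard in optimization, and our use of the average Hessian of a convex function is in the spirit of~\cite{LSV}. The lower bounds build on~\cite{CT,Mantel,Debreu,Afriat}.

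\section{Smooth Exchange Markets}\label{sec:smooth}

Set
\[
\gamma=\frac{\eps}{16m},\qquad \delta=\frac\gamma4,\qquad P=\{p\in\Delta\mid p_j\ge\delta\text{ for all }j\}.
\]
We describe the algorithm for a map $Z:P\to\R^m$ that can be evaluated with any prescribed error. At the end of this section $Z$ will be $z$ itself, and in Section~\ref{sec:normal} it will be an average of $z$.

\begin{assumption}[Regularity]\label{a:reg}
On $P$ we have $Z(p)\ge-\one$ and $p\cdot Z(p)\le\gamma$. A known number $M\ge1$ bounds $\|Z\|$, the operator norm of the Jacobian of $Z$, and the Lipschitz constant of this Jacobian.
\end{assumption}

\begin{assumption}[Hidden Parameters]\label{a:hidden}
There is a map $\theta:P\to[-B,B]^k$, with $B\ge1$, such that for all $p,q\in P$,
\[
(p-q)\cdot(Z(p)-Z(q))\le\frac\gamma2\|p-q\|^2+\|\theta(p)-\theta(q)\|_\infty .
\]
\end{assumption}

Thus the law of demand approximately holds between prices with the same value of $\theta$. The algorithm does not know $\theta$, $k$ or $B$, and $\theta$ need not be continuous.

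Let $\Pi$ be the orthogonal projection onto $\one^\perp$, and let $p^{-1}=(1/p_j)_j$. On $X=P\times[-1,1]$ define
\[
H(p,s)=\Pi\big(s^2Z(p)+\gamma p^{-1}\big).
\]
The second term is the demand of a buyer who spends $\gamma$ on every good. We identify the affine hull of $X$ with $\R^m$ isometrically and take all balls in this space. By the product rule, the Jacobian of $H$ is Lipschitz with constant $\Lambda=7M+2\gamma/\delta^3$. Set
\[
r=\frac{\gamma}{10^5m\Lambda},\qquad \eta=40m\Lambda r^2,\qquad\text{so that}\qquad 68\eta\le\frac{\gamma r}{32}.
\]
\Alg\ performs a graph search over approximate zeros of $H$, starting at the zero $y_0=(\one/m,0)$.

\begin{algorithm}[t]
\caption{\Alg}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$m$, $\eps$, $M$, and a procedure to evaluate $Z$}
\Output{Prices $p\in P$ with $Z(p)\le(\eps/2)\one$}
Create the node $y_0$.\;
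\While{there is an unprocessed node $y=(p,s)$}{
 \lIf{$s\ge1/2$}{\Return{$p$}}
 Estimate $H$ at $y$ and at $y+r\mathbf e_j$ for $j=1,\dots,m$, each with error at most $\Lambda r^2$.\;
 Let $h$ be the estimate at $y$, and let $J$ be the matrix of the $m$ difference quotients.\;
 Let $d_0$ minimize $\Psi(d)=\|d\|^2/r^2+\|h+Jd\|^2/\eta^2$ over $\R^m$.\;
 \If{$\Psi(d_0)\le5$}{
  Let $U$ be spanned by the right singular vectors of $J$ with singular value at most $10\eta/r$, and let $l=\dim U$.\;
  \ForEach{$u$ with $\|u\|\le3r$ in a cubic lattice in $U$ of spacing $r/(2\sqrt l)$}{
   Make the \emph{candidate} $y'=y+d_0+u$ a node if the ball of radius $6r$ around $y'$ lies in $X$ and $y'$ is at distance more than $r/2$ from all nodes.\;}}
}
\end{algorithm}

(If $l=0$, the only choice is $u=0$.) The first claim shows that there is a route to follow. We use Browder's theorem~\cite{Browder}: if $P$ is compact and convex and $f:P\times[a,b]\to P$ is continuous, then $\{(p,s)\mid f(p,s)=p\}$ has a connected subset that meets both $s=a$ and $s=b$.

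\begin{claim}\label{c:path}
There is a connected set $\mathcal C$ of zeros of $H$ that contains $y_0$ and a point with $s=3/4$. The ball of radius $7r$ around each point of $\mathcal C$ lies in $X$.
\end{claim}
\begin{proof}
Apply Browder's theorem to the Euclidean projection of $p+H(p,s)$ onto $P$, for $s\in[0,3/4]$. At a fixed point there is a number $c$ with $s^2Z_j+\gamma/p_j\le c$ for all $j$, with equality on $T=\{j\mid p_j>\delta\}$. Multiplying by $p_j$ and summing over $T$ gives
\[
c\sum_{j\in T}p_j\le(\gamma+m\delta)+m\gamma\le\tfrac1{16}.
\]
Since $\sum_{j\in T}p_j\ge1-m\delta\ge1/2$, we get $c\le1$. Hence $\gamma/p_j\le2$, that is, $p_j\ge2\delta$ for every $j$. So $T$ contains all goods and $H(p,s)=0$. For $s=0$ this forces $p=\one/m$. Finally, $7r\le\delta\le1/4$.
\end{proof}

Let $\mathcal A=\{y\in X\mid\|H(y)\|\le34\eta\}$. Let $\nu$ be the largest size of a subset of $\mathcal A$ whose pairwise distances exceed $r/2$. The next claim describes the work done at one node.

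\begin{claim}\label{c:local}
When a node $y$ is expanded, it has at most $\nu^2$ candidates, and they all lie in $\mathcal A$. Every zero of $H$ within distance $2r$ of $y$ is within distance $r/2$ of a candidate.
\end{claim}
\begin{proof}
Each column of $J$ is within $3\Lambda r$ of the corresponding column of the Jacobian at $y$. By Taylor's theorem, for $\|d\|\le6r$,
\begin{equation}\label{e:lin}
\|H(y+d)-h-Jd\|\le(1+18\sqrt m+18)\Lambda r^2\le\eta .
\end{equation}
Suppose $\Psi(d_0)\le5$, and let $u\in U$ be any vector with $\|u\|\le3r$. Then $\|d_0+u\|\le6r$ and $\|H(y+d_0+u)\|\le(1+\sqrt5+30)\eta\le34\eta$. So $\mathcal A$ contains an $l$-dimensional ball of radius $3r$, which includes all candidates. Covering this ball takes at least $6^l$ balls of radius $r/2$, so $\nu\ge6^l$. The lattice cells of the candidates lie in a ball of radius $3.25r$, and the unit ball has volume at most $(2\pi e/l)^{l/2}$. Hence there are at most $(6.5\sqrt{2\pi e})^l\le36^l\le\nu^2$ candidates.

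Now let $H(y+d)=0$ with $\|d\|\le2r$. By \eqref{e:lin}, $\Psi(d_0)\le\Psi(d)\le5$. Since $d_0$ minimizes the quadratic $\Psi$, the vector $a=d-d_0$ satisfies
\[
\|a\|^2/r^2+\|Ja\|^2/\eta^2=\Psi(d)-\Psi(d_0)\le5 .
\]
So the component of $a$ orthogonal to $U$ has norm at most $\sqrt5r/10<r/4$. The component in $U$ has norm at most $\sqrt5r$, and it is within $r/4$ of a lattice point of norm at most $3r$.
\end{proof}

Inequality \eqref{e:lin} survives a change of $J$ by $\Lambda r$ in operator norm, so an approximate singular value decomposition is enough. The lattice points can be listed by backtracking.

\begin{claim}\label{c:correct}
\Alg\ creates at most $\nu$ nodes and returns prices with $Z(p)\le(\eps/2)\one$.
\end{claim}
\begin{proof}
The nodes lie in $\mathcal A$ and have pairwise distances more than $r/2$, so there are at most $\nu$. Suppose all of them are processed and nothing is returned. Let $y^*\in\mathcal C$ be at distance less than $2r$ from a node. By Claim~\ref{c:local}, some candidate is within $r/2$ of $y^*$. The ball of radius $6r$ around this candidate lies in $X$, so it either became a node or is within $r/2$ of one. Thus $y^*$ is within $r$ of a node. The set of points of $\mathcal C$ within $r$ of a node is therefore both closed and open in $\mathcal C$, and it contains $y_0$. So it is all of $\mathcal C$, and some node has $s\ge3/4-r\ge1/2$, a contradiction.

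At the returned node, write $s^2Z(p)+\gamma p^{-1}=c\one+H(p,s)$. Multiplying by $p$ gives $c\le\gamma+m\gamma+34\eta$. Hence $s^2Z_j(p)\le(m+1)\gamma+68\eta\le2m\gamma$, and $Z_j(p)\le8m\gamma=\eps/2$.
\end{proof}

So far we have not used Assumption~\ref{a:hidden}. Its only role is to bound $\nu$.

\begin{lemma}\label{l:packing}
Under Assumptions~\ref{a:reg} and~\ref{a:hidden}, \Alg\ uses $(mMB/\eps)^{O(k)}$ operations and evaluations of $Z$.
\end{lemma}
\begin{proof}
Let $(p,s),(q,s')\in\mathcal A$ and $d=p-q$. Since $d\perp\one$,
\[
-68\eta\|d\|\le d\cdot\big(H(p,s)-H(q,s')\big)
=s^2\,d\cdot(Z(p)-Z(q))+(s^2-s'^2)\,d\cdot Z(q)-\gamma\sum_j\frac{d_j^2}{p_jq_j}.
\]
As $p_jq_j\le1$, Assumption~\ref{a:hidden} gives
\[
\frac\gamma2\|d\|^2\le\|\theta(p)-\theta(q)\|_\infty+\big(2M|s-s'|+68\eta\big)\|d\|.
\]
Suppose that $|s-s'|\le\gamma r/(64M)$ and $\|\theta(p)-\theta(q)\|_\infty\le\gamma r^2/128$. If $\|d\|>r/4$, the right side is less than $(\frac18+\frac14)\gamma\|d\|^2$, which is impossible. So $\|d\|\le r/4$, and the two points are within $r/2$ of each other. Dividing the range of $(s,\theta)$ into boxes of these side lengths yields
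\[
\nu\le\Big(1+\frac{128M}{\gamma r}\Big)\Big(1+\frac{256B}{\gamma r^2}\Big)^k .
\]
By Claims~\ref{c:local} and~\ref{c:correct}, the algorithm makes at most $(m+1)\nu$ evaluations and runs in time polynomial in $m$, $\nu$ and $1/r$. Since $1/r$ is polynomial in $m$, $M$ and $1/\eps$, the lemma follows.
\end{proof}

If $u_i$ is concave, then for each $p$ there is a Lagrange multiplier $\lambda_i(p)>0$, the marginal utility of money, such that $x_i(p)$ maximizes $u_i(x)-\lambda_i(p)\,p\cdot x$ over $x\ge0$. These multipliers serve as hidden parameters. Only the logarithm of their range enters the running time.

\begin{theorem}\label{thm:smooth}
Consider an unknown market with $n$ concave utilities in which $z$ satisfies the bounds of Assumption~\ref{a:reg}. Suppose that $\lambda_i(p)\le e^D\lambda_i(q)$ for all $i$ and all $p,q\in P$, where $D\ge1$. Then \Alg\ with $Z=z$ deterministically finds a strong $\eps$-equilibrium in time $(mMD/\eps)^{O(n)}$.
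\end{theorem}
\begin{proof}
Fix an agent. Let $x,x'$ be its bundles and $\lambda,\lambda'$ its multipliers at $p,q$. By symmetry assume $\lambda\ge\lambda'$. Adding the two optimality conditions gives $(\lambda p-\lambda'q)\cdot(x-x')\le0$. Therefore
\[
(p-q)\cdot(x-x')\le\Big(1-\frac{\lambda'}{\lambda}\Big)\,q\cdot(x'-x)\le|\log\lambda-\log\lambda'|\;(p+q)\cdot w_i .
\]
The numbers $(p+q)\cdot w_i$ sum to $2$. So Assumption~\ref{a:hidden} holds with $n$ parameters $\theta_i(p)=2\log(\lambda_i(p)/\lambda_i(\one/m))$ and $B=2D$. Apply Claim~\ref{c:correct} and Lemma~\ref{l:packing}.
\end{proof}

\section{Exchange Markets with Bounded Income Effects}\label{sec:normal}

We now drop smoothness and assume that all income effects are bounded by a known number $\ell$. For normal demands, $\ell=1$.

\subsection{The Framework}

Set
\[
\Omega=[\delta/2,2]^m,\qquad\kappa=(4/\delta)^\ell,\qquad K=\frac{5m\kappa^2}{\delta},\qquad\sigma=\Big(\frac{\gamma}{8mK^6}\Big)^4 .
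\]
Let $g=g'+g''$, where $g'$ and $g''$ are independent and uniform on $[-\sigma/2,\sigma/2]^m$. For $p\in P$, the point $p+g$ lies in the interior of $\Omega$. We run \Alg\ on
\[
Z(p)=\E\,z(p+g),
\]
and we evaluate $Z$ by averaging answers of the oracle.

\begin{claim}\label{c:smoothing}
$Z$ satisfies Assumption~\ref{a:reg} with $M=20m^2/(\delta\sigma^2)$.
\end{claim}
\begin{proof}
On $\Omega$ the agents spend at most $2m$ in total, so $\|z\|\le4m/\delta+\sqrt m\le5m/\delta$. The density of $g$ is a product of triangular densities. Its first partial derivatives have $L^1$-norm $2/\sigma$, and its second partial derivatives are measures of total mass at most $4/\sigma^2$. Differentiating the convolution gives the bounds by $M$. Clearly $Z\ge-\one$. Finally, $p\cdot Z(p)=-\E[g\cdot z(p+g)]\le\sigma\sqrt m\cdot5m/\delta\le\gamma$.
\end{proof}

It remains to establish Assumption~\ref{a:hidden}. We do this one agent at a time.

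\subsection{A Single Agent}

Fix an agent and drop its index. Rescale its bundles so that $\|w\|_1=1$, which does not affect $\ell$. We label each utility level by the least cost $V\ge0$ of reaching it at prices $\one$. Let $e(p,V)$ be the least cost of reaching level $V$ at prices $p$, so that $e(\one,V)=V$. Let $v(p)$ be the level reached with budget $p\cdot w$.

We recall some standard facts. The cheapest bundles at level $V$ form the set $\Dem(p,e(p,V))$. The function $e(\cdot,V)$ is concave, and by Danskin's theorem its one-sided derivative in direction $d$ is the minimum of $d\cdot x$ over this set. Define
\[
G(p,V)=p\cdot w-e(p,V),\qquad S(p,V)=w-\Dem(p,e(p,V)),\qquad F(p)=w-x(p).
\]
Then $G(\cdot,V)$ is convex and $S(p,V)$ consists of its subgradients at $p$. Moreover,
\[
G(p,v(p))=0\qquad\text{and}\qquad F(p)\in S(p,v(p)).
\]

\begin{claim}\label{c:facts}
For $p\in\Omega$ we have $v(p)\le2\kappa$. For $p\in\Omega$ and $V,V'\in[0,2\kappa]$:
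\begin{enumerate}
\item[(a)] The elements of $S(p,V)$ have norm at most $K$, and $G(\cdot,V)$ is $K$-Lipschitz on $\Omega$.
\item[(b)] $G(p,V)-G(p,V')=\omega\,(V'-V)$ for some $\omega\in[1/K,K]$.
\item[(c)] Each element of $S(p,V)$ is within $K|V-V'|$ of an element of $S(p,V')$, and $G(\cdot,V)-G(\cdot,V')$ is $K|V-V'|$-Lipschitz on $\Omega$.
\item[(d)] $v$ is $K^2$-Lipschitz on $\Omega$.
\end{enumerate}
\end{claim}
\begin{proof}
For any $0\le V<V'$, let $\phi=e(\cdot,V')-e(\cdot,V)>0$. By the formula for the derivative and the bound on income effects, the one-sided derivative of $\phi$ at $p$ in direction $d$ is at most $\ell\,\phi(p)\max_j|d_j|/p_j$ in absolute value. Integrate the derivative of $\log\phi$ along the path from $\one$ to $p$ on which the logarithms of the prices change linearly. This gives
\[
(V'-V)/\kappa\le e(p,V')-e(p,V)\le\kappa(V'-V),
\]
which proves (b). Since $e(p,0)=0$ and $p\cdot w\le2$, it also gives $v(p)\le2\kappa$, and $e(p,V)\le2\kappa^2$ for $V\le2\kappa$.

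All prices are at least $\delta/2$. So the elements of $S(p,V)$ have norm at most $1+4\kappa^2/\delta\le K$, which gives (a). The distance in (c) is at most $(2/\delta)\ell\kappa|V-V'|\le K|V-V'|$. The second part of (c) follows by integrating one-sided derivatives along a segment. For (d), observe that
\[
G(q,v(p))-G(q,v(q))=G(q,v(p))-G(p,v(p)),
\]
and apply (b) on the left and (a) on the right.
\end{proof}

The next lemma concerns any convex function. If its average curvature in direction $d$ is small, then its increment in direction $d$ hardly depends on the perturbation.

\begin{lemma}\label{l:poincare}
Let $\Gamma$ be convex and $K$-Lipschitz on $\Omega$. For $p,q\in P$ and $d=q-p$, let
\[
\varphi(g)=\Gamma(q+g)-\Gamma(p+g),\qquad Q=\E\big[d\cdot(\nabla\Gamma(q+g)-\nabla\Gamma(p+g))\big].
\]
Then $\E|\varphi-\E\varphi|\le3m\sqrt{K\sigma Q}$.
\end{lemma}
\begin{proof}
By mollification and dominated convergence, we may assume that $\Gamma$ is smooth. The quantity $\E|\varphi-\E\varphi|$ is at most the expected absolute change of $\varphi$ when all $2m$ coordinates of $g'$ and $g''$ are resampled. Resample them one at a time. Each is uniform on an interval of length $\sigma$, so resampling $g'_j$ or $g''_j$ contributes at most $\sigma\,\E|\partial_j\varphi|$.

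Let $t$ be uniform on $[0,1]$, and let $A\succeq0$ be the Hessian of $\Gamma$ at $p+td+g$. Then $\partial_j\varphi=\E_t(Ad)_j$ and $Q=\E\,d^TAd$. Integrating over $g'_j$ shows that $\E A_{jj}\le2K/\sigma$. Since $|(Ad)_j|\le\sqrt{A_{jj}}\sqrt{d^TAd}$, the Cauchy--Schwarz inequality gives $\E|\partial_j\varphi|\le\sqrt{2KQ/\sigma}$. The total is at most $2m\sigma\sqrt{2KQ/\sigma}\le3m\sqrt{K\sigma Q}$.
\end{proof}

We are ready for the key step. Let $\bar x(p)=\E\,x(p+g)$ and $\bar v(p)=\E\,v(p+g)$. It is essential that the error term below is quadratic in $\|d\|$, even when $\|d\|$ is much smaller than $\sigma$.

\begin{lemma}\label{l:key}
For all $p,q\in P$ and $d=q-p$,
\[
d\cdot(\bar x(q)-\bar x(p))\le K\|d\|\,|\bar v(q)-\bar v(p)|+4K^6\sigma^{1/4}\|d\|^2 .
\]
\end{lemma}
\begin{proof}
We may assume that the left side is positive. Let $I(g)=v(q+g)-v(p+g)$. By Claim~\ref{c:facts}(c), $F(q+g)$ is within $K|I(g)|$ of some $f\in S(q+g,v(p+g))$. Both $f$ and $F(p+g)$ are subgradients of the convex function $G(\cdot,v(p+g))$, so $d\cdot(f-F(p+g))\ge0$. Taking expectations,
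\[
d\cdot(\bar x(q)-\bar x(p))\le K\|d\|\;\E|I| .
\]
As $\E I=\bar v(q)-\bar v(p)$, it suffices to prove
\begin{equation}\label{e:goal}
\E|I|\le|\E I|+4K^5\sigma^{1/4}\|d\| .
\end{equation}

\paragraph{Case 1: $\|d\|\ge\sqrt\sigma$}
By Claim~\ref{c:facts}(d), any two values of $I$ differ by at most $4\sqrt mK^2\sigma\le K^3\sqrt\sigma\|d\|$. This gives \eqref{e:goal}.

\paragraph{Case 2: $\|d\|<\sqrt\sigma$}
We apply Lemma~\ref{l:poincare} to $\Gamma=G(\cdot,v(p))$. To bound $Q$, let $R=F-\nabla\Gamma$, which is defined almost everywhere. Every point in the support of $p+g$ or $q+g$ is within $K\sqrt\sigma$ of $p$. By parts (c) and (d) of Claim~\ref{c:facts}, $\|R\|\le K^4\sqrt\sigma$ there. The densities of $p+g$ and $q+g$ have $L^1$-distance at most $2\sqrt m\|d\|/\sigma$. Hence
\[
\|\E R(q+g)-\E R(p+g)\|\le K^5\|d\|/\sqrt\sigma .
\]
By our initial assumption, $d\cdot(\E F(q+g)-\E F(p+g))<0$. Thus $Q\le K^5\|d\|^2/\sqrt\sigma$. With $c=\E\varphi$, Lemma~\ref{l:poincare} yields
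\begin{equation}\label{e:dev}
\E|\varphi-c|\le3mK^3\sigma^{1/4}\|d\|\le K^4\sigma^{1/4}\|d\| .
\end{equation}

Next we relate $\varphi$ to $I$. Write $V_g=v(p+g)$. By Claim~\ref{c:facts}(b) there is $\omega(g)\in[1/K,K]$ with
\[
\omega(g)I(g)=G(q+g,V_g)-G(q+g,v(q+g))=G(q+g,V_g)-G(p+g,V_g).
\]
The second equality holds because both subtracted terms are zero. By parts (c) and (d), the right side differs from $\varphi(g)$ by at most $K|V_g-v(p)|\,\|d\|\le K^4\sigma\|d\|$. Together with \eqref{e:dev}, this shows that $\rho=I-c/\omega$ satisfies $\E|\rho|\le2K^5\sigma^{1/4}\|d\|$. Since $c/\omega$ does not change sign,
\[
\E|I|\le|\E(c/\omega)|+\E|\rho|\le|\E I|+2\E|\rho| ,
\]
and \eqref{e:goal} follows.
\end{proof}

\subsection{The Whole Market}

Homothetic agents admit a simpler bound, which depends only on their endowments.

\begin{claim}\label{c:homothetic}
If agent $i$ is homothetic, then for $p,q\in P$ and $d=q-p$,
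\[
d\cdot\E[x_i(q+g)-x_i(p+g)]\le(2/\delta)\|d\|\,|w_i\cdot d| .
\]
\end{claim}
\begin{proof}
Fix $g$ and let $p'=p+g$ and $q'=q+g$. Write $x_i(p')=(w_i\cdot p')h$ and $x_i(q')=(w_i\cdot q')h'$, where $h$ and $h'$ are optimal for budget $1$. Let $a=q'\cdot h$ and $b=p'\cdot h'$. Optimality and homogeneity give $u_i(h')\ge u_i(h)/a$ and $u_i(h)\ge u_i(h')/b$, so $ab\ge1$. Hence $d\cdot(h'-h)=2-a-b\le0$, and
\[
d\cdot(x_i(q')-x_i(p'))=(w_i\cdot q')\,d\cdot(h'-h)+(w_i\cdot d)(d\cdot h)\le|w_i\cdot d|\,\|d\|\,\|h\| .
\]
Finally, $\|h\|\le2/\delta$.
\end{proof}

Summing over the agents gives our main result.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $m,\eps,\ell$ and $\beta\in(0,1/2)$, has the following property. For every unknown market of rank $k$ with income effects bounded by $\ell$, with probability at least $1-\beta$ it returns a weak $\eps$-equilibrium in time $(m/\eps)^{O(\ell k)}\log(1/\beta)$. In particular, for $n$ agents with normal demands the time is $(m/\eps)^{O(n)}\log(1/\beta)$.
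\end{theorem}
\begin{proof}
Let $t(p)\in\R^k$ consist of two groups of coordinates. The first holds the values $\bar v_i(p)$, one for each distinct non-homothetic pair $(u_i,w_i)$. The second holds the inner products of $p$ with an orthonormal basis of the span of the homothetic agents' endowments. Let $d=q-p$ and $\tau=\|t(q)-t(p)\|_\infty$. Note that $\|d\|\le2$ and $\sum_i\|w_i\|_1=m$.

Undoing the rescaling multiplies the right side of Lemma~\ref{l:key} by $\|w_i\|_1$. So the non-homothetic agents contribute at most
\[
2mK\tau+4mK^6\sigma^{1/4}\|d\|^2=2mK\tau+\frac\gamma2\|d\|^2
\]
to $d\cdot(Z(q)-Z(p))$. For a homothetic agent, $|w_i\cdot d|\le\|w_i\|_1\sqrt m\,\tau$. By Claim~\ref{c:homothetic}, these agents contribute at most $(4/\delta)m^{3/2}\tau\le mK\tau$. Thus Assumption~\ref{a:hidden} holds with $\theta=3mKt$ and $B=K^3$. Assumption~\ref{a:reg} holds by Claim~\ref{c:smoothing}.

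Run \Alg, and evaluate $Z$ once more at the returned prices $p$, with error at most $\eps/2$. Allow the $i$-th evaluation to fail with probability $\beta/(2i^2)$. The numbers $K$, $M$, $1/\sigma$ and $1/r$ are all $(m/\eps)^{O(\ell)}$. By Hoeffding's inequality, the $i$-th evaluation takes $(m/\eps)^{O(\ell)}\log(i/\beta)$ samples. With probability at least $1-\beta$ no evaluation fails, and then Lemma~\ref{l:packing} gives the running time. By Claim~\ref{c:correct}, the answers sampled in the last evaluation have average at most $\eps\one$. Their prices $p+g$ satisfy $|g_j|\le\sigma\le\eps p_j$. So $p$ is a weak $\eps$-equilibrium.
\end{proof}

\begin{corollary}
If in addition $z$ is $L$-Lipschitz on $\Omega$ for a known $L\ge1$, then a strong $\eps$-equilibrium can be found in time $(mL/\eps)^{O(\ell k)}\log(1/\beta)$.
\end{corollary}
\begin{proof}
The analysis remains valid for any smaller $\sigma$. If $\sigma\le\eps/(2L\sqrt m)$, then $\|z(p)-Z(p)\|\le\eps/2$.
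\end{proof}

\begin{remark}\rm
The proof also covers production. Let agent $i$ choose a net supply vector of maximum value from a compact convex set $Y_i\ni0$, which accounts for its endowment and its shares of firms. Choose units so that $\sum_i\max_{y\in Y_i}|y_j|\le1$ for each good, and let $z$ be demand minus supply. Replace $p\cdot w$ in $G$ by the convex function $\max_{y\in Y}p\cdot y$, replace $w$ in $S$ by the set of maximizers, and replace $\|w\|_1$ by $\sum_j\max_{y\in Y}|y_j|$. Claims~\ref{c:smoothing} and~\ref{c:facts} and Lemma~\ref{l:key} then hold with the same proofs, with net demand in place of $x$. Theorem~\ref{thm:main} follows, where $k$ is the number of distinct pairs $(u_i,Y_i)$.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

For $f\in\R^m$ and $p$ in the closed simplex $\bar\Delta$, write $\langle f\rangle_p=f-(p\cdot f)\one$. Then
\begin{equation}\label{e:gap}
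q\cdot\langle f\rangle_p=(q-p)\cdot f\quad\text{for all }q\in\bar\Delta,
\end{equation}
so the largest entry of $\langle f\rangle_p$ is $\max_{q\in\bar\Delta}(q-p)\cdot f$. All demands in this section are single-valued, and hence invariant under scaling of prices. If $z$ is $L$-Lipschitz on $\Delta$, then every weak $\eps$-equilibrium satisfies $z(p)\le(1+4L)\eps\one$, because each normalized $q^t$ is within $4\eps$ of $p$. Our bounds for weak equilibria also apply to strong ones.

\subsection{Dependence on the Rank}

Let $[N]=\{1,\dots,N\}$. A map $f:[N]^d\to\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$ is a \emph{discrete Brouwer function} if $a+f(a)\in[N]^d$ for all $a$, and points at $\ell_\infty$-distance $1$ never have opposite nonzero values. Chen and Teng~\cite{CT} prove that, for an absolute constant $c$ and all large $N$, every randomized algorithm that finds a zero of such a function needs $(N/c^d)^{d-1}$ queries in expectation in the worst case. We turn $f$ into a market by the method of Mantel~\cite{Mantel}.

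\begin{theorem}
Fix $k\ge3$. Finding a weak $\eps$-equilibrium with probability $2/3$ in unknown markets with $k$ goods and $k$ homothetic agents requires $\Omega(\eps^{-(k-2)/2})$ queries.
\end{theorem}
\begin{proof}
Let $d=k-1$. All implicit constants may depend on $k$. Extend $f$ to $\mathbb Z^d$ as follows. For $a\notin[N]^d$ take the first $j$ with $a_j\notin[N]$, and let $f(a)=\mathbf e_j$ if $a_j<1$ and $f(a)=-\mathbf e_j$ otherwise. On all of $\mathbb Z^d$, the value $\mathbf e_j$ implies $a_j<N$, and the value $-\mathbf e_j$ implies $a_j>1$. It follows that neighbors still never have opposite nonzero values.

Let $\psi\ge0$ be smooth and supported in $(-1,1)$, with integer translates summing to $1$. Put $t_j=N(3dp_j-1)$ for $j\le d$, and for a small constant $\alpha>0$ define
\[
\phi(p)=\sum_af(a)\prod_{j\le d}\psi(t_j-a_j),\qquad z(p)=\alpha N^{-2}\big\langle(\phi(p),0)\big\rangle_p .
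\]
At most $2^d$ points $a$ have positive weight. Unless one of them is a zero of $f$, we have $\|\phi(p)\|_1=1$. If $\phi_j>0$ then $p_j<2/(3d)$, and if $\phi_j<0$ then $p_j>1/(3d)$. In \eqref{e:gap}, for $j\le d$ take $q_j=1/d$ if $\phi_j>0$ and $q_j=0$ otherwise. This shows that $\max_jz_j(p)\ge\alpha N^{-2}\|\phi(p)\|_1/(3d)$. The first two derivatives of $z$ are $O(\alpha)$. So for a suitable $N=\Theta(\eps^{-1/2})$, every weak $\eps$-equilibrium gives positive weight to a zero of $f$.

It remains to realize $z$, which we extend to be homogeneous of degree zero. Let $A=\frac12(\mathrm{Id}+\frac1k\one\one^T)$, and define $e_i$ by
\[
\log e_i(p)=\sum_jA_{ij}\log(Ap)_j-z_i(p).
\]
On $\bar\Delta$, the sum has partial derivatives at least $1/(2k)$ and Hessian at most $-\mathrm{Id}/(8k)$. For small $\alpha$, the function $e_i$ is therefore increasing and log-concave. It is homogeneous of degree one, and hence concave. By Shephard's lemma, the homothetic utility $u_i(x)=\min_{q\in\bar\Delta}q\cdot x/e_i(q)$ has the unique demand $b\,\nabla\log e_i(p)$ at budget $b$. Let agent $i$ own good $i$. Differentiating $p\cdot z(p)=0$ gives $\sum_ip_i\nabla z_i=-z$. As $A$ is symmetric and stochastic, total demand is $\sum_ip_i\nabla\log e_i(p)=\one+z(p)$.

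A demand query can be simulated with $2^d$ queries to $f$, and so can the search for a zero next to the output. Repeating until a zero is found, we obtain the bound from~\cite{CT}.
\end{proof}

\subsection{Two Agents}

We first construct agents, using ideas of Debreu~\cite{Debreu} and Afriat~\cite{Afriat}. Gradients are taken within the simplex.

\begin{lemma}\label{l:agent}
Let $g:\bar\Delta\to\R$ be smooth and strongly convex, let $a:\bar\Delta\to[3/4,5/4]$ be smooth, and let $\zeta(p)=-\langle a(p)\nabla g(p)\rangle_p$. If $w+\zeta(p)\ge0$ for all $p$, then some agent with endowment $w$ and concave utility has the unique demand $w+\zeta(p)$ at every $p\in\Delta$.
\end{lemma}
\begin{proof}
Choose $\mu>0$ with $g(q)-g(p)\ge\nabla g(p)\cdot(q-p)+\mu\|q-p\|^2$ for all $p,q$. Choose $C>0$ such that $\log a$ is $\sqrt{C\mu}$-Lipschitz. Define
\[
v=-e^{-Cg}/C,\qquad\lambda=e^{-Cg}/a,\qquad u(x)=\min_{q\in\bar\Delta}\big[v(q)+\lambda(q)\,q\cdot(x-w)\big].
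\]
Then $u$ is concave and non-decreasing, and it is strictly increasing along $\one$. Fix $p,q$ and write $t=g(q)-g(p)$ and $e^\tau=a(p)/a(q)$, so that $|\tau|\le1$. Bounding the convex function $(e^{Ct}-1)/C$ by its tangent of slope $e^\tau$ gives
\[
\frac{e^{Ct}-1}{C}\ge e^\tau\Big(t-\frac{\tau-1+e^{-\tau}}{C}\Big)\ge e^\tau\Big(t-\frac{\tau^2}{C}\Big)\ge e^\tau\,\nabla g(p)\cdot(q-p).
\]
After multiplying by $e^{-Cg(q)}$ and using \eqref{e:gap}, this reads $v(q)+\lambda(q)\,q\cdot\zeta(p)\ge v(p)$. Hence $u(w+\zeta(p))=v(p)$. Taking $q=p$ shows that no affordable bundle does better. For any optimal $x$, we have $p\cdot(x-w)=0$, and $q=p$ attains the minimum defining $u(x)$. The first-order condition in $q$ is $\Pi(x-w)=-a(p)\nabla g(p)$, so $x-w=\zeta(p)$.
\end{proof}

In the following markets, the two agents' trades carry information that cancels in the aggregate, except inside a thin random tube. The equilibria lie at the far end of the tube.

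\begin{theorem}\label{thm:two}
For all small $\eps$ there is a family of markets with three goods and two agents, with concave utilities and equal endowments, that has the following properties.
\begin{enumerate}
\item[(a)] The excess demand is smooth on $\bar\Delta$, with Lipschitz constant polynomial in $1/\eps$.
\item[(b)] The demand of one agent at one fixed price vector determines an exact equilibrium.
\item[(c)] Finding a weak $\eps$-equilibrium with probability $2/3$ requires $\Omega(\eps^{-1/11})$ aggregate queries.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=\lfloor\eps^{-1/11}\rfloor$. Let $\xi=(x,y)$ be orthonormal coordinates of $p-\one/3$. Then $\|\xi\|<1$ on $\bar\Delta$, and the disc $\|\xi\|\le0.4$ lies in $\Delta$. Fix a smooth non-decreasing function $\chi$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\paragraph{The markets}
Let $t_i=(1+i/N)/16$ for $0\le i\le N$. Set $c_0=0$, and draw $c_1,\dots,c_N$ independently and uniformly from $[0,N^{-3}]$. Define $c(y)=0$ for $y\le t_0$, $c(y)=c_N$ for $y\ge t_N=1/8$, and
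\[
c(y)=c_{i-1}+(c_i-c_{i-1})\,\chi\big(16N(y-t_{i-1})\big)\qquad\text{for }t_{i-1}\le y\le t_i.
\]
Then $c'=O(N^{-2})$ and $c''=O(N^{-1})$. Let
\[
h(\xi)=-y-c(y)x,\qquad b(\xi)=\tfrac14\,\chi\big(2-2N^5|x-yc(y)|\big)\,\chi(3-16y).
\]
The function $b$ vanishes outside the tube $T=\{|x-yc(y)|<N^{-5}\}$. Apply Lemma~\ref{l:agent} twice, with $g_\pm=(\frac12\|\xi\|^2\pm h)/20$, $a_\pm=1\pm b$ and $w=\one/2$. For large $N$ both $g_\pm$ are strongly convex. Moreover $\|a_\pm\nabla g_\pm\|<1/4$, so the demands are non-negative. The excess demand is
\[
z(p)=-\tfrac1{10}\langle\Phi\rangle_p,\qquad\Phi=\xi+b\nabla h=\big(x-bc(y),\;y-b\,(1+c'(y)x)\big).
\]
It is $O(N^5)$-Lipschitz, which proves (a).

Let $y^*\in(1/8,3/16)$ solve $y=\chi(3-16y)/4$. Then $\Phi$ vanishes at $(y^*c_N,y^*)$. At $\xi=(0,1/4)$ we have $b=0$ and $\nabla g_+=(-c_N,-3/4)/20$, so the first agent's demand there reveals $c_N$. This proves (b).

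\paragraph{Location of approximate equilibria}
At a weak $\eps$-equilibrium, $z(p)\le O(N^{-6})\one$. By \eqref{e:gap}, $(p-q)\cdot\Phi\le O(N^{-6})$ for all $q\in\bar\Delta$. For $q=\one/3$ the left side is at least $\|\xi\|(\|\xi\|-0.26)$, so $\|\xi\|<1/3$. We can then take $q$ at distance $1/20$ from $p$ in direction $-\Phi$, which gives $\|\Phi\|=O(N^{-6})$.

The first coordinate of $\Phi$ now shows that $x=O(N^{-3})$. The second shows that $b=y+O(N^{-5})$. Substituting in the first gives $x-yc(y)=O(N^{-6})$. Hence $\xi\in T$ and $b=\chi(3-16y)/4$. If $y\le1/8$, then $b=1/4$, which contradicts $b=y+O(N^{-5})$. So every weak $\eps$-equilibrium lies in $T$ and has $y>t_N$.

\paragraph{Queries}
Consider an algorithm with $N-1$ queries. Fix its random choices, and treat its output as query $N$. In a modified run, answer query $i$ correctly if $y<t_i$, and as if $b=0$ otherwise. In this run, query $i$ depends only on $c_1,\dots,c_{i-1}$. If it has $y\ge t_i$, then $c(y)$ is a convex combination of at most two of $c_i,\dots,c_N$, one of which has weight at least $1/2$. As $y\ge1/16$, the query lies in $T$ with probability at most $2N^{-5}/(N^{-3}/32)=64/N^2$.

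With probability at least $1-64/N$, this happens for no $i$. In that case the modified run coincides with the real one, and the output is not a weak $\eps$-equilibrium. This proves (c).
\end{proof}

\begin{remark}\rm
The markets of Theorem~\ref{thm:two} satisfy the hypotheses of Theorem~\ref{thm:smooth} with $M$ and $D$ polynomial in $1/\eps$, so their query complexity is $\eps^{-\Theta(1)}$. The construction does not give normal demands. We do not know whether two agents with normal demands admit a running time polynomial in $m$ and $\log(1/\eps)$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Afriat} S. Afriat. The construction of utility functions from expenditure data. \emph{Int. Econ. Rev.} 8, 1967.
\bibitem{AFSZ} I. Anagnostides, G. Farina, T. Sandholm, B. H. Zhang. A polynomial-time algorithm for variational inequalities under the Minty condition. Preprint, 2025.
\bibitem{AD} K. Arrow, G. Debreu. Existence of an equilibrium for a competitive economy. \emph{Econometrica} 22, 1954.
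\bibitem{ADDYZ} I. Attias, Y. Dagan, C. Daskalakis, R. Yao, M. Zampetakis. Smoothed analysis of Nash equilibrium and fixed point computation, and efficiency of the homotopy method. arXiv:2501.10884.
\bibitem{BGH} X. Bei, J. Garg, M. Hoefer. Ascending-price algorithms for unknown markets. arXiv:1507.04925.
\bibitem{Browder} F. Browder. On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasil. Math.} 4, 1960.
\bibitem{CDDT} X. Chen, D. Dai, Y. Du, S.-H. Teng. Settling the complexity of Arrow-Debreu equilibria in markets with additively separable utilities. \emph{FOCS}, 2009.
\bibitem{CPY} X. Chen, D. Paparas, M. Yannakakis. The complexity of non-monotone markets. \emph{J. ACM} 64, 2017.
\bibitem{CT} X. Chen, S.-H. Teng. Paths beyond local search: A nearly tight bound for randomized fixed-point computation. arXiv:cs/0702088.
\bibitem{CMV} B. Codenotti, B. McCune, K. Varadarajan. Market equilibrium via the excess demand function. \emph{STOC}, 2005.
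\bibitem{CPV} B. Codenotti, S. Pemmaraju, K. Varadarajan. On the polynomial time computation of equilibria for certain exchange economies. \emph{SODA}, 2005.
\bibitem{CSVY} B. Codenotti, A. Saberi, K. Varadarajan, Y. Ye. Leontief economies encode nonzero sum two-player games. \emph{SODA}, 2006.
\bibitem{CF} R. Cole, L. Fleischer. Fast-converging tatonnement algorithms for one-time and ongoing market problems. \emph{STOC}, 2008.
\bibitem{Debreu} G. Debreu. Excess demand functions. \emph{J. Math. Econ.} 1, 1974.
\bibitem{DK} N. Devanur, R. Kannan. Market equilibria in polynomial time for fixed number of goods or agents. \emph{FOCS}, 2008.
\bibitem{Eaves} B. C. Eaves. Homotopies for computation of fixed points. \emph{Math. Program.} 3, 1972.
\bibitem{EW} F. Echenique, A. Wierman. Finding a Walrasian equilibrium is easy for a fixed number of agents. \emph{EC}, 2012.
\bibitem{GTV} J. Garg, Y. Tao, L. V\'egh. Approximating equilibrium under constrained piecewise linear concave utilities with applications to matching markets. arXiv:2107.05700.
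\bibitem{HPV} M. Hirsch, C. Papadimitriou, S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity} 5, 1989.
\bibitem{LSV} Y. T. Lee, A. Sidford, S. Vempala. Efficient convex optimization with membership oracles. \emph{COLT}, 2018.
\bibitem{Mantel} R. Mantel. Homothetic preferences and community excess demand functions. \emph{J. Econ. Theory} 12, 1976.
\bibitem{Negishi} T. Negishi. Welfare economics and existence of an equilibrium for a competitive economy. \emph{Metroeconomica} 12, 1960.
\bibitem{PW} R. Paes Leme, S. C. Wong. Computing Walrasian equilibria: Fast algorithms and structural properties. arXiv:1511.04032.
\bibitem{PY} C. Papadimitriou, M. Yannakakis. An impossibility theorem for price-adjustment mechanisms. \emph{PNAS} 107, 2010.
\bibitem{SS} D. Saari, C. Simon. Effective price mechanisms. \emph{Econometrica} 46, 1978.
\bibitem{Scarf60} H. Scarf. Some examples of global instability of the competitive equilibrium. \emph{Int. Econ. Rev.} 1, 1960.
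\bibitem{Scarf73} H. Scarf. \emph{The Computation of Economic Equilibria}. Yale University Press, 1973.
\bibitem{Smale} S. Smale. A convergent process of price adjustment and global Newton methods. \emph{J. Math. Econ.} 3, 1976.
\end{thebibliography}
\end{document}
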